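# Finite index implies finitely many ends: a proof by harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Wang proved that a complete two-sided minimal hypersurface of finite index, in a manifold of dimension at most five with nonnegative bi-Ricci curvature, has finitely many ends. We give a short proof from Bochner's formula and a Hardy inequality. It uses no geodesics, no conformal change of metric and no positive Jacobi function, and it bounds the number of ends by an eigenvalue count on a compact set.

## 1. Introduction

Manifolds are smooth, connected and without boundary. The *number of ends* of a complete manifold $M$ is the supremum, over compact sets $\Omega$, of the number of unbounded components of $M\setminus\Omega$. For orthonormal vectors $e,e'$, put
$$\operatorname{biRic}(e,e')=\operatorname{Ric}(e,e)+\operatorname{Ric}(e',e')-\sec(e,e').$$
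We reprove the main theorem of Hong and Wang.

**Theorem 1** ([HW, Theorem 1.4]). *Let $\overline M^n$, $n\le5$, be a Riemannian manifold with $\operatorname{biRic}\ge0$. Every complete noncompact two-sided immersed minimal hypersurface $M$ of finite index in $\overline M$ has finitely many ends.*

The immersion need not be proper, and $\overline M$ need not be complete.

### Previous results

Li and Wang proved that finite index implies finitely many ends in Euclidean space [LW1], and for properly immersed hypersurfaces in nonnegative sectional curvature [LW2]. Following Li–Tam [LT] and Cao–Shen–Zhu [CSZ], they count ends by harmonic functions $f$. As in Schoen–Yau [SY], they insert $|\nabla f|$ into the stability inequality. This works when $f$ has finite energy, but such functions detect only nonparabolic ends.

Under the curvature and dimension hypotheses of Theorem 1, *stable* hypersurfaces have at most two ends. This is due to Antonelli–Pozzetta–Xu [APX], using $\mu$-bubbles, and to Catino–Mari–Mastrolia–Roncoroni [CMMR], using conformal geodesics and criticality theory.

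The only proof of Theorem 1 known to me is that of [HW], which parallels an argument of Bi–Zhu [BZ] for pointwise Ricci bounds. It needs:

1. a positive solution $u$ of a Schrödinger equation outside a compact set;
2. a perturbation of $u$ to a strict supersolution [APX, Lemma 2.2];
3. a free-boundary minimizing ray in each end, for the possibly incomplete metric $u^2g$ [HW2, Proposition 4.1];
4. iterated limits of minimizing curves, to produce a line near infinity;
5. a second variation inequality for weighted length [HW2, Proposition 2.9].

### What is new

None of these five steps is needed. We show that the classical argument with harmonic functions handles all ends at once, parabolic or not, if the cutoff is chosen well.

Each end carries a potential $G$ whose energy becomes finite after multiplying $|\nabla G|^2$ by $(1+G)^{-p}$, for any $p>1$. Building this weight into the cutoff produces an error term. By Hardy's inequality, its coefficient is $(p/(p+1))^2$, which is close to $1/4$. In dimension $m$, Bochner's formula supplies a good term with coefficient $1/(m-1)$. So the error can be absorbed when $m\le4$.

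This gives a quantitative statement. Let $\rho(x)$ be the least eigenvalue of the Ricci tensor of $M$ at $x$.

**Theorem 2.** *Let $M^m$ be complete, with $2\le m\le4$. Let $K\subset M$ be a compact smooth domain and let $\Lambda\ge0$. Suppose that*
$$\int_M\big(|\nabla\varphi|^2+\rho\varphi^2\big)\ \ge\ -\Lambda\int_K\varphi^2\qquad\text{for all }\varphi\in\operatorname{Lip}_c(M).\tag{1}$$
*Then $M$ has at most $d+1$ ends. Here $d<\infty$ is the number of Neumann eigenvalues at most $C\Lambda$, with multiplicity, of $\nabla^*\nabla$ on vector fields over $K$, and $C$ is an absolute constant.*

Sections 2–5 prove Theorems 1 and 2. The outside facts they use are Bochner's formula, solvability of the Neumann problem, Harnack's inequality with interior estimates, and Rellich's theorem.

The paper [HW] also reproves a splitting theorem for weighted lines. An independent appendix gives a short proof of that result.

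Throughout, $\|\cdot\|$ is the $L^2(M)$ norm and $B_R$ is the ball of radius $R$ about a fixed point.

## 2. Theorem 2 implies Theorem 1

A curve has at most two ends, so assume $2\le m=n-1\le4$. Let $\nu$ be the unit normal and $A$ the shape operator. Put
$$q=|A|^2+\overline{\operatorname{Ric}}(\nu,\nu),\qquad Q(\varphi)=\int_M\big(|\nabla\varphi|^2-q\varphi^2\big).$$
As Shen and Ye observed [ShY], the Gauss equation gives, for every unit tangent vector $e$,
$$\operatorname{Ric}(e,e)=\overline{\operatorname{biRic}}(e,\nu)-\overline{\operatorname{Ric}}(\nu,\nu)-|Ae|^2\ge-q.$$

Finite index implies that $Q\ge0$ on functions supported outside some compact set $K_0$. Otherwise there would be infinitely many disjointly supported functions with $Q<0$.

Choose a smooth function $t$ equal to $0$ near $K_0$ and to $\pi/2$ outside a compact smooth domain $K$. Then
$$Q(\varphi)=Q(\varphi\sin t)+Q(\varphi\cos t)-\int_M|\nabla t|^2\varphi^2\ \ge\ -\int_K\big(|q|+|\nabla t|^2\big)\varphi^2.$$
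Since $\rho\ge-q$, this gives (1). ∎

## 3. One potential for each end

Fix $p>1$ and a function $\mu\in C_c^\infty(M)$ with $\mu\ge0$ and $\int\mu=1$. This section and the next use no curvature assumption.

**Lemma 3.** *Let $M$ be complete, let $\Omega$ be compact, and let $E_1,\dots,E_N$ be distinct unbounded components of $M\setminus\Omega$. There are smooth functions $G_1,\dots,G_N\ge0$ on $M$, with linearly independent gradients, such that*
$$\Delta G_i=\mu,\qquad\int_M(1+G_i)^{-p}|\nabla G_i|^2<\infty.$$

*Proof.* Take $\xi\in C_c^\infty(M)$ equal to $1$ near $\Omega\cup\operatorname{supp}\mu$. The functions $\chi_j=(1-\xi)\mathbf 1_{E_j}$ are smooth and have compactly supported gradients.

Fix $i$, and let $k$ be so large that $\operatorname{supp}\xi\subset B_k$. Choose a smooth $\mu_k\ge0$ of integral $1$, compactly supported in $E_i\setminus B_k$. Let $D_k$ be a connected bounded smooth domain containing $B_k\cup\operatorname{supp}\mu_k$. Since $\mu-\mu_k$ has integral zero, we can solve
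$$\Delta v_k=\mu-\mu_k\ \text{ in }D_k,\qquad\partial_\nu v_k=0\ \text{ on }\partial D_k,\qquad\min_{\operatorname{supp}\mu}v_k=0.$$
For every Lipschitz function $\varphi$ on $D_k$,
$$\int_{D_k}\langle\nabla v_k,\nabla\varphi\rangle=\int_{D_k}\varphi\,(\mu_k-\mu).$$
We make three choices of $\varphi$.

- Taking $\varphi=\min(v_k,0)$ gives $\int|\nabla\varphi|^2\le0$. Since $\varphi=0$ on $\operatorname{supp}\mu$, it follows that $v_k\ge0$.
- Taking $\varphi=\chi_j$ gives $\int\langle\nabla v_k,\nabla\chi_j\rangle=\delta_{ij}$.
- Taking $\varphi=-(1+v_k)^{1-p}$ gives $(p-1)\int(1+v_k)^{-p}|\nabla v_k|^2\le1$.

Each $v_k$ is nonnegative, solves $\Delta v_k=\mu$ on $B_k$, and vanishes somewhere on $\operatorname{supp}\mu$. Harnack's inequality, in the form $\sup v_k\le c\,(\inf v_k+\sup\mu)$ on a fixed ball, shows that the $v_k$ are locally uniformly bounded. By interior estimates, a subsequence converges smoothly on compact sets to a function $G_i\ge0$ with $\Delta G_i=\mu$.

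Fatou's lemma gives the energy bound. The relations $\int\langle\nabla G_i,\nabla\chi_j\rangle=\delta_{ij}$ give linear independence. ∎

The energy bound is of a type familiar from equations with measure data [BG].

## 4. The cutoff

Put $\theta=p/(p+1)$.

**Lemma 4.** *Let $M$ be complete. Let $G\ge0$ be smooth, with $\Delta G$ nonnegative and compactly supported. Let $s$ be locally Lipschitz with $\int_M(1+G)^{-p}s^2<\infty$. Then there are $\psi_k\in\operatorname{Lip}_c(M)$, with $0\le\psi_k\le1$ and $\psi_k\to1$ pointwise, such that*
$$\|s\nabla\psi_k\|\le\theta\,\|\psi_k\nabla s\|+o(1).$$

*Proof.* For $0<\varepsilon\le1$, put $h=1+\varepsilon G$ and $\eta=h^{-p/2}\le1$. Then $\eta s\in L^2$, and
$$\Delta(\eta^2)=p(p+1)h^{-p-2}|\nabla h|^2-ph^{-p-1}\Delta h\ \ge\ \frac4\theta|\nabla\eta|^2-p\varepsilon\,\Delta G.$$

By completeness, there is $\zeta\in\operatorname{Lip}_c(M)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_R$, and $|\nabla\zeta|\le1/R$. Put $v=\zeta s$. Multiply the last inequality by $\theta v^2/4$ and integrate by parts:
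$$\|v\nabla\eta\|^2\le\theta\,\|v\nabla\eta\|\,\|\eta\nabla v\|+c_0\varepsilon,\qquad c_0=\frac{\theta p}4\int_Ms^2\Delta G<\infty.$$
Solving this quadratic inequality gives the Hardy inequality
$$\|v\nabla\eta\|\le\theta\|\eta\nabla v\|+\sqrt{c_0\varepsilon}.$$

Now put $\psi=\zeta\eta$. We have $s\nabla\psi=v\nabla\eta+\eta s\nabla\zeta$ and $\eta\nabla v=\psi\nabla s+\eta s\nabla\zeta$. Therefore
$$\|s\nabla\psi\|\le\theta\|\psi\nabla s\|+\frac2R\|\eta s\|+\sqrt{c_0\varepsilon}.$$
Take $\varepsilon=1/k$, and then $R=k(1+\|\eta s\|)$. ∎

Deriving Hardy inequalities from positive harmonic functions is classical; see, for example, [LW3].

## 5. Proof of Theorem 2

Choose $p>1$ with $\theta\sqrt{m-1}<1$. This is the only use of $m\le4$. The value $p=5/4$ works, since then $3\theta^2=25/27$.

Suppose that $M\setminus\Omega$ has $N$ distinct unbounded components, and take $G_1,\dots,G_N$ from Lemma 3. The functions
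$$f=\sum c_iG_i,\qquad\sum c_i=0,$$
are harmonic on $M$, and their gradients form a space $\mathcal V$ of dimension $N-1$.

Fix such an $f$ and put $s=|\nabla f|$. Lemma 4 applies to $s$ and $G=\sum G_i$, because $\Delta G=N\mu$ and $G\ge G_i$ for each $i$. Let $\psi=\psi_k$ be the resulting cutoffs, and put $Y=(\Lambda\int_Ks^2)^{1/2}$.

Bochner's formula gives $\frac12\Delta(s^2)\ge|\nabla^2f|^2+\rho s^2$. Multiplying by $\psi^2$ and integrating,
$$\|\psi\nabla^2f\|^2+\int\rho\psi^2s^2\le-2\int\psi s\langle\nabla\psi,\nabla s\rangle.$$
Hypothesis (1) with $\varphi=\psi s$ gives
$$-\int\rho\psi^2s^2\le\|\psi\nabla s+s\nabla\psi\|^2+Y^2.$$
When we add these inequalities, the cross terms cancel:
$$\|\psi\nabla^2f\|^2\le\|\psi\nabla s\|^2+\|s\nabla\psi\|^2+Y^2.\tag{2}$$

Since $\nabla^2f$ is trace-free, each of its eigenvalues $\lambda$ satisfies $\lambda^2\le\frac{m-1}m|\nabla^2f|^2$. This gives the refined Kato inequality
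$$|\nabla s|^2\le\tfrac{m-1}m|\nabla^2f|^2\quad\text{almost everywhere.}\tag{3}$$
By (2) and (3), and then by Lemma 4 and (3),
$$\|\psi_k\nabla^2f\|\le\sqrt m\,\big(\|s\nabla\psi_k\|+Y\big)\le\theta\sqrt{m-1}\,\|\psi_k\nabla^2f\|+\sqrt m\,Y+o(1).$$
Absorb the first term on the right and let $k\to\infty$. By Fatou's lemma,
$$\int_M|\nabla X|^2\le C\Lambda\int_K|X|^2\qquad\text{for all }X=\nabla f\in\mathcal V,\tag{4}$$
where $C$ is an absolute constant.

If $X\in\mathcal V$ vanishes on $K$, then it is parallel by (4), hence zero. So $\mathcal V$ restricts to an $(N-1)$-dimensional space of vector fields on $K$, all satisfying $\int_K|\nabla X|^2\le C\Lambda\int_K|X|^2$.

By Rellich's theorem, the Neumann spectrum of $\nabla^*\nabla$ on $K$ is discrete. The min–max principle gives $N-1\le d<\infty$. Since $d$ does not depend on $\Omega$, Theorems 2 and 1 follow. ∎

## 6. Two remarks

**The stable case.** If $\Lambda=0$ and $M$ has at least two ends, then (4) gives a nonzero parallel gradient field. Hence $M$ is an isometric product $\mathbb R\times P$, and $P$ is compact because $M$ has more than one end. This recovers the splitting of stable hypersurfaces in [APX, CMMR].

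**Other coefficients.** Suppose that (1) holds with $\alpha|\nabla\varphi|^2$ in place of $|\nabla\varphi|^2$, where $0\le\alpha\le1$. With $a=\|\psi\nabla s\|$ and $b=\|s\nabla\psi\|$, inequality (2) becomes
$$\|\psi\nabla^2f\|^2\le\alpha a^2+2(1-\alpha)ab+\alpha b^2+Y^2.$$
Insert $b\le\theta a+o(1)$. As $p\downarrow1$, the coefficient of $a^2$ tends to $1+\alpha/4$. By (3), it can be absorbed when $\alpha<4/(m-1)$.

So Theorem 2 holds for these $\alpha$ in every dimension $m\ge2$, with $C=C(m,\alpha)$. The method of [HW] also treats $1<\alpha<4/(m-1)$. That range plays no role in Theorem 1, and we do not claim it for Theorem 2.

## Appendix. The splitting theorem for weighted lines

Nothing above depends on this appendix. We use the idea of lowering the weight on a ball, from [Liu] and [HW2]. A single finite geodesic then replaces the limiting lines of [HW2] and the Busemann functions of [HW].

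**Theorem 5** ([HW, Theorem 1.3]). *Let $(M^m,g)$ be complete, $m\ge2$, and let $0\le\alpha<4/(m-1)$. Let $u>0$ be $C^2$ with $\alpha\Delta u\le\rho u$. Suppose that every arc of a unit-speed curve $\gamma:\mathbb R\to M$ minimizes $\int u^\alpha$ between its endpoints. Then $\operatorname{Ric}\ge0$, and $M$ splits off a factor $\mathbb R$.*

Fix $\beta$ with $\alpha<\beta<4/(m-1)$. Write
$$L_\phi(\sigma)=\int_\sigma e^\phi,\qquad P_\phi=\rho-\Delta\phi-\beta^{-1}|\nabla\phi|^2.$$

**Lemma 6.** *Let $\phi$ be smooth and bounded below. Let $\sigma$ be a unit-speed $L_\phi$-minimizing segment whose domain contains $[-R,R]$ in its interior. Then*
$$\int_{-R}^RP_\phi(\sigma(t))\,(1-|t|/R)^2\,dt\le C_1/R,\qquad C_1=C_1(m,\beta).$$

*Proof.* Let $b$ be the distance from the initial point of $\sigma$ in the complete metric $e^{2\phi}g$. Near interior points of $\sigma$, the function $b$ is smooth and $|\nabla b|=e^\phi$. Along $\sigma$ we have $\nabla b=e^\phi\sigma'$. Hence $S=e^{-\phi}\nabla^2b$ satisfies $S(\sigma',\cdot)=d\phi$.

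Along $\sigma$, put $y=\phi'$, $z=\operatorname{tr}S$ and $H=z-y$. Then
$$|S|^2\ge2|\nabla\phi|^2-y^2+\frac{H^2}{m-1}.$$
Bochner's formula for $b$, divided by $e^{2\phi}$, reads
$$\Delta\phi+2|\nabla\phi|^2=|S|^2+z'+yz+\operatorname{Ric}(\sigma',\sigma').$$
Therefore
$$P_\phi\le-z'-\Big(\frac{H^2}{m-1}+Hy+\frac{y^2}\beta\Big)\le-z'-cz^2$$
for some $c=c(m,\beta)>0$, because the quadratic form in parentheses is positive definite. With $\psi=1-|t|/R$, integration by parts gives $\int P_\phi\psi^2\le c^{-1}\int\psi'^2=2/(cR)$. ∎

*Proof of Theorem 5.* It suffices to show that $\phi=\alpha\log u$ is constant. Then $\operatorname{Ric}\ge0$ and $\gamma$ is a line, so $M$ splits by the Cheeger–Gromoll theorem [CG].

Suppose that $\nabla\phi(o)\ne0$. Then $\alpha>0$ and $P_\phi\ge(\alpha^{-1}-\beta^{-1})|\nabla\phi|^2$. Thus $P_\phi\ge0$ everywhere, and $P_\phi>0$ on a compact neighborhood $U$ of $o$.

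*Lowering the weight.* As $M$ is connected, there is a closed coordinate ball $B=\{|x|\le1\}$, centered at $o$, with $\gamma(0)$ in its interior. Put $r=1-|x|^2$. Let $\chi=e^{-k/r}$ on $\operatorname{int}B$ and $\chi=0$ elsewhere, and let $\phi_1=\phi-\varepsilon\chi$. For $0<\varepsilon\le\beta/2$, on $\operatorname{int}B$,
$$P_{\phi_1}-P_\phi=\varepsilon\Big(\Delta\chi+\tfrac2\beta\langle\nabla\phi,\nabla\chi\rangle-\tfrac\varepsilon\beta|\nabla\chi|^2\Big)\ge\varepsilon\chi r^{-4}\Big(\tfrac12k^2|\nabla r|^2-C_2k\Big),$$
with $C_2$ independent of $k$ and $\varepsilon$. Choose $k$ so that the right side is positive outside $U$. Then choose $\varepsilon$ so that $P_{\phi_1}>0$ on $U$. Now $P_{\phi_1}\ge0$ on $M$, and $P_{\phi_1}>0$ on $\operatorname{int}B$.

*Constants.* Put $a=(L_\phi-L_{\phi_1})(\gamma|_{[-1,1]})>0$. Choose $\ell$ so that any two points of $B$ are joined in $B$ by a path with $L_{\phi_1}\le\ell$. The set
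$$Z=\{e^{\varepsilon\chi}-1\ge a/(4\ell)\}$$
is a compact subset of $\operatorname{int}B$. Choose $\delta\in(0,1]$ with $P_{\phi_1}\ge\delta$ within distance $\delta$ of $Z$, and fix $R>\max(2,4C_1/\delta^2)$.

*The geodesic.* Both halves of $\gamma$ are unbounded, since minimizing arcs inside a compact set have bounded length. Choose an arc $\gamma_0\supset\gamma([-1,1])$ with endpoints at distance greater than $R$ from $B$.

Make $\phi$ and $\phi_1$ bounded below by adding to both the same smooth nonnegative function, vanishing on $\gamma_0$ and within distance $R+1$ of $B$. The arc $\gamma_0$ still minimizes $L_\phi$. For $\tau>0$, choose a smooth $\phi_2$ with $|\phi_2-\phi_1|\le\tau$ and $|P_{\phi_2}-P_{\phi_1}|\le\tau$. By Hopf–Rinow, there is an $L_{\phi_2}$-minimizer $\sigma$ with the same endpoints as $\gamma_0$.

Every subarc of $\sigma$ minimizes $L_{\phi_1}$ up to a factor $e^{2\tau}$. So for small $\tau$ we have $L_{\phi_1}(\sigma)\le L_{\phi_1}(\gamma_0)+a/2$, and any subarc with endpoints in $B$ has $L_{\phi_1}\le2\ell$. Also $L_\phi(\sigma)\ge L_\phi(\gamma_0)\ge L_{\phi_1}(\gamma_0)+a$. Hence
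$$\frac a2\le(L_\phi-L_{\phi_1})(\sigma)=\int_\sigma(e^{\varepsilon\chi}-1)e^{\phi_1}\le2\ell\max_\sigma\,(e^{\varepsilon\chi}-1).$$
Thus $\sigma$ meets $Z$, say at $\sigma(0)$. Lemma 6 applied to $\phi_2$ gives
$$\delta^2/2-2R\tau\le C_1/R<\delta^2/4,$$
which is false for small $\tau$. ∎
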